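# Minimal unit circular-arc models in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soulignac and Terlisky showed that a minimal unit circular-arc model with $n$ arcs can be computed in $O(n^3)$ time and $O(n^2)$ space. We give a deterministic algorithm that uses $O(n)$ time and space, which is optimal. The bound is new even for unit interval models and semiorders, where the best published correct algorithm is quadratic. We also construct a model with prescribed circumference and arc length in $O(n)$ time, improving on $O(n^2)$.

## 1. Introduction

A *proper circular-arc (PCA) model* is a family of $n$ arcs on a circle, with distinct extremes, in which no arc contains another and no two arcs cover the circle. It is given as the circular list of its extremes. Two models are *equivalent* if their extremes appear in the same circular order. (A marked origin, if required, is restored by a rotation.)

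Fix integers $d\ge1$ and $d_s\ge0$; rational values reduce to this case by scaling. A *$(c,\ell)$-model* has circumference $c$, arcs of length $\ell$, extremes at least $d$ apart, and beginning points at least $d+d_s$ apart. The standard case is $d=1$, $d_s=0$. The model is *minimal* if $c\le c'$ and $\ell\le\ell'$ for every equivalent $(c',\ell')$-model.

### Previous results

Pirlot [11] proved that minimal models exist in the interval case. Mitas [10] proposed a linear-time algorithm for that case in 1994. Soulignac [14] showed that it is incorrect, and his repaired version takes $O(n^2)$ time. He also proved existence in the circular case [13], and gave an $O(n^2)$ algorithm for prescribed $c$ and $\ell$.

Soulignac and Terlisky [15] proved that the minimal $c$ and $\ell$ are integers, and computed a minimal circular model in $O(n^3)$ time and $O(n^2)$ space. These are the best published bounds I know. The two quadratic bounds are still the ones reported in 2026 in [16].

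### New results

We use the word RAM with $\Theta(\log n)$-bit words.

**Theorem 1.** *Fix $d$ and $d_s$. Given a PCA model with $n$ arcs, each of the following tasks can be done deterministically in $O(n)$ time and space.*

*(a) Compute an equivalent minimal model, or report that there is no equivalent unit model.*

*(b) Given positive integers $c,\ell\le n^{O(1)}$, compute an equivalent $(c,\ell)$-model, or report that there is none.*

Corollary 16 gives the same bound for minimal representations of semiorders.

Recent general shortest-path algorithms lead quickly to the bound $n\log^{O(1)}(n(d+d_s))$, valid even when $d$ and $d_s$ are part of the input. We record this after Lemma 4. The main work is to remove every logarithmic factor for fixed $d,d_s$. The resulting constants are large, and the algorithm is not intended to be practical.

The problem becomes a two-parameter longest-path problem on a torus, which we cut into discs and annuli of polylogarithmic size. Each disc can be replaced by a polynomially smaller digraph (§3–4). Annuli are harder, because optimal paths wind around them a number of times that depends on the unknown optimum. We locate the optimum well enough that, on average, only $O(1)$ winding numbers per annulus matter (§5–7).

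### Results used

* **(T1)** [9] In $O(n)$ time one can decide whether a PCA model has an equivalent unit model and, if so, find one with integer circumference and extremes bounded by $n^{O(1)}$.
* **(T2)** [13] Every unit model is equivalent to a minimal one.
* **(T3)** [6] (see also [8]) In a digraph with $M$ edges and integer weights in $[-W,W]$, single-source shortest paths or a negative cycle can be found deterministically in $O(M\log^8M\log(MW))$ time.
* **(T4)** [7] Single-source shortest paths in a planar digraph with nonnegative lengths take linear time.
* **(T5)** [5, Theorem 6.4.9] A linear function can be optimized over a polyhedron in $\mathbb R^2$ defined by $B$-bit inequalities with $B^{O(1)}$ time and $B^{O(1)}$ separation queries, at points of $B^{O(1)}$ bits.

By (T1) we may assume that an equivalent unit model exists. Let $c^*,\ell^*$ be the minimal values. We also assume that $n$ exceeds a large constant. "Polylogarithmic" means at most a fixed power of $\log n$.

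## 2. A digraph on the torus

The first lemma is due to [15]. We include a short proof based on the circulations of Lin and Szwarcfiter [9].

**Lemma 2.** *$c^*$ and $\ell^*$ are integers of size $O(n^2(d+d_s))$.*

*Proof.* Let the arcs be $(s_i,t_i)$, in circular order. Take a variable with lower bound $d$ for each gap between consecutive extremes, and variables $z_i\ge d+d_s$. The models correspond to the solutions in which, for each $i$, the gaps from $s_i$ to $s_{i+1}$ and the gaps from $t_i$ to $t_{i+1}$ both sum to $z_i$.

With suitable signs, each variable occurs in these equations once with coefficient $1$ and once with $-1$. So this is a circulation polyhedron, and its vertices are integral with entries $O(n(d+d_s))$. Both $c$ and $\ell$ are sums of gaps, and $c+\ell$ is minimized at a vertex. ∎

### The drawing

We use a periodic straight-line drawing of the synthetic graph of Pirlot and Soulignac. It is related to the drawings and unrollings in [10, 14, 15].

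Take the model from (T1), scale it by $2n$, and lengthen every arc by $1$. This gives an equivalent unit model with circumference $c_0\equiv0$ and arc length $\ell_0\equiv1\pmod{2n}$. Lift its beginning points to an increasing sequence $(x_i)_{i\in\mathbb Z}$ with $x_{i+n}=x_i+c_0$.

The digraph $\tilde G$ has vertices $v_{i,j}=(x_i+j\ell_0,\,j)$ for $i,j\in\mathbb Z$. Those with the same $j$ form a *row*. Up to a shift, the $x$-coordinates in rows $j$ and $j+1$ are the beginning and ending points of the model. There are two kinds of edges:

* *steps* $v_{i,j}\to v_{i+1,j}$, of weight $w=d+d_s$;
* *cross edges*, of weight $w=d$, which join from left to right any two vertices of different rows that are consecutive in the $x$-order of rows $j$ and $j+1$ together.

The cross edges between two rows have interior-disjoint projections on the $x$-axis. Consequently:

* **(D1)** The drawing is plane, degrees are at most $6$, and $x$ strictly increases along every edge.
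* **(D2)** A vertical segment of length $h$ meets $O(h+1)$ edges.

The drawing is invariant under the lattice generated by $(c_0,0)$ and $(\ell_0,1)$. The quotient $G$ is a digraph on a torus, with $n$ vertices and at most $3n$ edges.

Equivalent $(c,\ell)$-models correspond to functions $\pi$ on the vertices of $\tilde G$ satisfying
$$
\pi(v)-\pi(u)\ge w(uv)\ \text{ for all edges }uv,\qquad
\pi(v_{i+n,j})=\pi(v_{i,j})+c,\qquad
\pi(v_{i,j+1})=\pi(v_{i,j})+\ell. \tag{1}
$$
Indeed, $\pi(v_{i,0})$ and $\pi(v_{i,1})$ are the extremes of arc $i$, and the inequalities are exactly the order and separation requirements. If $c$ and $\ell$ are integers, rounding $\pi$ down preserves (1).

### Meridians

Choose integers $p$ and $1\le q\le\lceil\sqrt n\rceil$ minimizing $a=|q\ell_0-pc_0|$. Dirichlet's theorem gives $a\le c_0/\sqrt n$, and reduction modulo $2n$ gives $a\ne0$. After reflecting the drawing in the $x$-axis if necessary, $m=(a,q)$ is a lattice vector. It is primitive by the minimality of $a$.

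We replace $\ell$ by the parameter
$$\lambda=\pi(v+m)-\pi(v)=\pm(q\ell-pc),$$
where the sign is that of $q\ell_0-pc_0$. Its value $\lambda^*$ at the minimal model is an integer. By Lemma 2, we know an integer $N=n^{O(1)}$ with $|\lambda^*|\le N$.

Put $\tau(x,y)=x-ay/q$. The lines $\tau=\text{const}$ project to simple closed curves, called *meridians*, indexed by $\tau$ modulo $c_0/q$. The edges of $G$ have total horizontal length at most $2c_0$ and total vertical length at most $2n$. So the average meridian has at most
$$(2c_0+2na/q)\,q/c_0=O(\sqrt n)$$
crossings with $G$. Among the meridians that avoid the vertices, let the *base meridian* $\tau=\tau_0$ have the fewest crossings. A radix sort and a sweep find it in linear time.

For a point $u$, put $Y(u)=\lfloor y(u)\rfloor$ and $L(u)=\lfloor q(\tau(u)-\tau_0)/c_0\rfloor$. If a walk of $G$ lifts to a path from $u$ to $v$, its *displacement* is $v-u$, its *rise* is $Y=Y(v)-Y(u)$, and its number of *laps* is $L=L(v)-L(u)$. These quantities are additive and independent of the lift. Define
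$$w_\lambda=qw-\lambda Y,\qquad w_{c,\lambda}=w_\lambda-cL.$$

A *potential* for a weighting $\omega$ is a function $\psi$ with $\psi(v)\ge\psi(u)+\omega(uv)$ on every edge. One exists exactly when no cycle has positive weight. The substitution $q\pi=\psi+\lambda Y+cL$ identifies solutions of (1) with potentials for $w_{c,\lambda}$ on $G$. Call $(c,\lambda)$ *feasible* if such a potential exists.

Let $\lambda_{\min}$ be the largest weight $w$ of a closed walk with displacement $m$, or $-\infty$ if there is none. Let
$$F(\lambda)=\max\{w_\lambda(C)/L(C): C\text{ a simple cycle of }G,\ L(C)>0\}.$$
A row projects to a cycle with $L>0$, so $F$ is defined. Cycles attaining the maximum are *critical* at $\lambda$.

**Lemma 3.** *Some pair $(c,\lambda)$ is feasible if and only if $\lambda\ge\lambda_{\min}$. The least such $c$ is $F(\lambda)$. In particular, $\lambda^*$ minimizes $F$ on $[\lambda_{\min},\infty)$.*

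*Proof.* A closed walk with displacement $m$ has $w_{c,\lambda}=q(w-\lambda)$. So both $\lambda\ge\lambda_{\min}$ and $c\ge F(\lambda)$ are necessary.

Now let $\lambda\ge\lambda_{\min}$ and $c=F(\lambda)$. No cycle with $L>0$ is positive. A closed walk with $L=0$ lifts to a closed walk on the cylinder $\mathbb R^2/\mathbb Zm$, where it splits into simple cycles. A simple closed curve on the cylinder has displacement $0$ or $\pm m$, and (D1) leaves only $m$. So no closed walk with $L=0$ is positive.

For a cycle $C'$ with $L(C')<0$ we argue as in [15]. Let $C$ be critical. The displacements of $C$ and $C'$ have positive $x$-components and $\tau$-values of opposite signs, so they are not parallel. Hence the two cycles meet. Combining $|L(C')|$ copies of $C$ with $L(C)$ copies of $C'$ gives a closed walk with $L=0$. Since $w_{c,\lambda}(C)=0$, we get $w_{c,\lambda}(C')\le0$. ∎

**Lemma 4.** *There is an absolute constant $\kappa\ge9$ with the following property. Let $H$ be a digraph with $M=O(n)$ edges carrying $O(\log n)$-bit integer labels $w,Y,L$. Consider the pairs $(c,\lambda)$ for which $H$ has no $w_{c,\lambda}$-positive cycle and $\lambda$ lies in a given interval with $O(\log n)$-bit ends. Over this set we can minimize $\lambda$, or minimize $(c,\ell)$ lexicographically, in $O(M\log^\kappa n)$ time.*

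*Proof.* Each simple cycle gives an $O(\log n)$-bit inequality. After clearing denominators and negating the weights, (T3) is a separation oracle. Apply (T5) once or twice. ∎

Taking $H=G$, and then computing a potential by (T3), solves the problem in near-linear time. For arbitrary $d,d_s$, only the bit lengths change, which gives $n\log^{O(1)}(n(d+d_s))$.

From now on the weights are bounded by a constant.

## 3. Compressing discs

We shall cut the torus along meridians and along horizontal and vertical segments. Cuts avoid all existing vertices. Where a cut crosses an edge, we subdivide the edge and give its whole weight to the first part. There will be $O(1)$ rounds of cuts, so all coordinates can be kept rational with $O(\log n)$ bits. Sorting is done by radix sort, for all pieces together, in $O(n)$ time.

A *piece* is either a *disc*, meaning a convex polygon with $O(1)$ sides, or an *annulus* between two meridians. If a piece lies on both sides of a cut, the two sides count as different parts of its boundary.

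The vertices on the boundary of a piece are its *terminals*. Each has one edge in the piece, so it is a source or a sink there. A *passage* is a simple path in the piece from one terminal to another. Discs are acyclic. Every vertex of a piece is reachable from a terminal, as one sees by walking backwards to a row and then along it.

Two paths in a convex region whose ends interlace on the boundary must share a vertex. Swapping their tails at a common vertex preserves their total weight. We call this an *exchange*.

The next lemma combines Schmidt's method for grid graphs [12] with table lookup [2].

**Lemma 5.** *Let $U$ be a subgraph of the subdivided $\tilde G$ of polylogarithmic size $r$, contained in a closed half-plane. Let $z_1,\dots,z_k$ be sources of $U$, listed in order along the bounding line. In $O(r+k^2)$ time we can build a structure that returns, in constant time, the maximum weight $D(i,v)$ of a path in $U$ from $z_i$ to any given $v$. The method uses global tables, built once in $o(n)$ time.*

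*Proof.* Number the sources in the direction that has the half-plane on its left. Discard vertices reachable from none of them, and use $-\infty$ for missing paths.

Split the edges entering a vertex $v$ into an upper and a lower group. Let $A(i)$ and $B(i)$ be the best weights of paths from $z_i$ ending in these two groups. For $i<i'$,
$$B(i)+A(i')\le A(i)+B(i'). \tag{2}$$
To see this, truncate the two paths on the left of (2) at a vertical line just before $v$. By (D1) they lie in the part of the half-plane to the left of that line. Their ends interlace on its boundary, so we can exchange.

To remove infinite entries, let $R$ be one more than the total weight of $U$, and put
$$A^\circ(i)=\max_j\bigl(A(j)-R|i-j|\bigr).$$
This operation commutes with entrywise maxima and with adding constants. It keeps finite entries and turns infinite ones into negative integers.

It also preserves (2). Suppose $j$ attains $B^\circ(i)$ and $j'$ attains $A^\circ(i')$. If $j\le j'$, apply (2) to $j,j'$. If $j>j'$, use $|i-j|+|i'-j'|\ge|i-j'|+|i'-j|$. Thus $A^\circ-B^\circ$ is nonincreasing, and $\max(A^\circ,B^\circ)$ is a prefix of $A^\circ$ followed by a suffix of $B^\circ$.

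We compute the vectors $D^\circ(\cdot,v)$ in topological order. The vector of $z_j$ is $(-R|i-j|)_i$. Every other vector needs at most three additions of a constant and two maxima of the above kind.

Store each vector in a persistent tree of one fixed shape, with $k$ leaves, degree at most $\lceil\sqrt{\log n}\rceil$, and constant depth. A vector is given by its first entry and a pointer to a root. For each child, a node records a pointer and the child's first entry relative to the node's first entry. Pointers are local to $U$, so a node occupies $O(\sqrt{\log n}\log\log n)$ bits. Reading an entry and adding a constant take constant time.

To form a maximum, return $B^\circ$ if $A^\circ(1)<B^\circ(1)$. Otherwise, at the two roots, find the last child whose first entry satisfies $A^\circ\ge B^\circ$, and recurse into it. Create a node that takes the earlier children from $A^\circ$, this child from the recursion, and the later children from $B^\circ$ with shifted offsets.

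Finding the child and creating the node are functions of $o(\log n)$ bits, so they can be tabulated in $n^{o(1)}$ time. A maximum therefore costs $O(1)$. The source vectors cost $O(k^2)$ in total. ∎

A *$b$-cell* is a disc with $O(b)$ terminals and $O(b^2)$ edges. Distances among terminals of unweighted undirected planar graphs are known to be compressible [1]. That argument relies on adjacent vertices having nearly equal distances, which fails here. We use instead the fact that a cell cannot contain many disjoint heavy paths.

**Lemma 6.** *For a $b$-cell with polylogarithmic $b$, we can build in $O(b^2)$ time an* emulator *with $O(b^{17/9})$ edges. This is an acyclic digraph on the terminals and some extra vertices. It has a path between two terminals exactly when the cell does, and every such path has the maximum weight attained between them in the cell.*

*Proof.* Compute all terminal-to-terminal maxima by applying Lemma 5 to each side of the cell.

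*Reduction to finite square matrices.* As in [3], halve the circular list of terminals, treat the pairs in different halves, and recurse within each half. We must then represent matrices $D$, of side at most $h$, from the sources on one boundary arc to the sinks on a disjoint arc. Order the rows counterclockwise and the columns clockwise. Exchange gives
$$D_{ij}+D_{i'j'}\ge D_{ij'}+D_{i'j}\qquad(i<i',\ j<j').$$
In particular, if both entries on the right are finite, so are both on the left.

Delete the rows and columns that have no finite entry. By the last observation, the finite entries of each row then form an interval whose ends are nondecreasing in the row index. The finite region thus lies between two staircases. A quadtree partitions it into squares, with $O(h/s)$ squares of each dyadic side $s$.

Put $g=\lceil b^{2/3}\rceil$. It suffices to represent a finite square of side $s$ with $O(s^{5/3}g^{1/3})$ edges in $O(s^2)$ time. Indeed, the sums over $s$ and over the halving levels are geometric, giving $O(b^{5/3}g^{1/3})=O(b^{17/9})$ edges and $O(b^2)$ time. If $s<g$, one edge per entry suffices. Assume $s\ge g$.

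*Counting kinks.* The numbers
$$\delta_{ij}=D_{ij}+D_{i+1,j+1}-D_{i,j+1}-D_{i+1,j}$$
are nonnegative integers. Call $(i,j)$ a *kink* if $\delta_{ij}>0$. Telescoping gives
$$\sum_{i\le e<i',\ j\le f<j'}\delta_{ef}=D_{ij}+D_{i'j'}-D_{ij'}-D_{i'j}. \tag{3}$$
Call a kink *heavy* if $D_{ij}>g^2$, and *light* otherwise.

Optimal paths for two kinks on the same diagonal are vertex-disjoint, since otherwise an exchange would make (3) nonpositive. The cell has total weight $O(b^2)=O(g^3)$. So each diagonal has $O(g)$ heavy kinks, for a total of $O(sg)$.

For light kinks, divide the square into $g\times g$ tiles. On one diagonal of tiles, choose light kinks $(i,j)$ and $(i',j')$ in the first and last tiles that have any. These two tiles contain at most $2g^2$ kinks. By (3) and nonnegativity of the entries, the tiles strictly between them contain at most $D_{ij}+D_{i'j'}\le2g^2$ kinks. There are $O(s/g)$ diagonals of tiles, so there are $O(sg)$ light kinks.

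*Construction.* Now use tiles of side $\theta=\lceil(s/g)^{1/3}\rceil$. In a tile without kinks, each entry is a row term plus a column term. One new vertex and at most $2\theta$ edges represent such a tile. For each of the $O(sg)$ other tiles, use one edge per entry. The total is
$$O(s^2/\theta+sg\theta^2)=O(s^{5/3}g^{1/3}).\qquad∎$$

We give each extra vertex the position of some terminal of the cell. This defines labels $Y$ and $L$ on the emulator's edges, with the correct sums along paths between terminals.

## 4. Cutting the torus

**Lemma 7.** *A disc with $r$ edges and $k$ terminals can be cut into $O(1+k/b+r/b^2)$ $b$-cells.*

*Proof.* Every row meeting the disc enters it at a terminal, so the disc has height $O(k+1)$. Cut horizontally just above every $b$-th row. One of the $b$ possible offsets crosses at most $r/b$ edges. We get $O(1+k/b)$ bands, with $O(k+r/b)$ terminals in total.

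Sweep each band from left to right. Cut it vertically as soon as at least $b^2$ vertices or $b$ terminals have been passed since the last cut. By (D2), each cut creates $O(b)$ terminals, and only $O(b)$ vertices of the band share an $x$-coordinate. The bounds follow. ∎

**Lemma 8.** *An annulus with $r$ edges and $k$ terminals, and no earlier cuts in its interior, can be cut along meridians with $O(b^2)$ crossings each into $O(1+r/b^5)$ annuli of two kinds.*

* *Each* narrow *annulus has $O(b^5)$ edges and $O(b^2)$ terminals. These occur only if $q<b$.*
* *The* wide *annuli can be cut into $O(b+k/b+r/b^2)$ $b$-cells in total.*

*Proof.* Suppose $q\ge b$. The horizontal lines just above rows $0,\dots,q-1$ give $q$ cuts across the annulus, and each edge meets at most one of them. So one cut has at most $r/b$ crossings. It opens the annulus into a parallelogram, to which Lemma 7 applies.

Suppose $q<b$. Call a vertex-avoiding meridian *cheap* if it has at most $\gamma b^2$ crossings, for a large constant $\gamma$, and *expensive* otherwise.

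We claim that an expensive meridian has at least $b^2$ vertices of the cylinder within $\tau$-distance $2a$. Lift it to a segment from $u$ to $u+m$. By (D2), only $O(q)$ of the original edges crossing this segment meet the vertical lines through its ends. The others lie strictly between those lines, at heights in $[y(u)-1,y(u)+q+1]$. Their endpoints are within $\tau$-distance $2a$, and distinct endpoints are distinct modulo $m$. The claim follows from the degree bound.

A meridian contains at most $q$ original vertices. We can therefore divide the $\tau$-range into $O(1+r/b^5)$ intervals with $O(b^5)$ interior vertices each. In each interval that contains cheap meridians, cut along two of them, within distance $a$ of their infimum and supremum respectively. The annulus between these two cuts is narrow. Declare the remaining annuli wide.

In a wide annulus, all vertex-avoiding meridians farther than $a$ from the boundary are expensive. If the annulus has $r'$ interior vertices, the claim bounds its $\tau$-length by $O(a(1+r'/b^2))$. A vertical segment across it thus has length $O(q(1+r'/b^2))$, and by (D2) it has $O(b+r'/b)$ crossings. Cut along such a segment.

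The resulting parallelograms have $O(k+b^2+r/b)$ terminals in total. Apply Lemma 7 to them. ∎

After sorting, both constructions are linear-time sweeps.

Set
$$b=\lceil\log n\rceil^{9(\kappa+1)}.$$
Cut the torus along the base meridian and apply Lemma 8. We get $O(n/b^5)$ annuli, and the wide ones are cut into $O(n/b^2)$ cells. Building all their emulators takes $O(n)$ time. The union $H_0$ of these emulators has
$$O(n/b^{1/9})=O(n/\log^{\kappa+1}n)$$
edges.

**Extending potentials.** Consider a piece without positive cycles. Suppose values $\psi$ on its terminals satisfy the potential inequality along every passage. They extend to a potential on the piece: at $v$, take the maximum of $\psi(u)$ plus the weight of a path from a terminal $u$ to $v$.

In a disc this takes linear time by acyclicity. In an annulus it takes linear time provided some potential is already known. That potential converts the negated weights to nonnegative lengths, and we apply (T4) once per boundary circle, with an added source in the corresponding hole. Within a piece, potentials for $w_\lambda$ and $w_{c,\lambda}$ differ only by the vertex function $cL$.

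If there is no narrow annulus, $H_0$ and $G$ have the same feasible pairs. Lemma 4, (T3) and extension then prove Theorem 1.

**From now on, assume that a narrow annulus exists.** Then $q<b$. Also, the base meridian is cheap, so every annulus, narrow or wide, has $O(b^2)$ terminals.

Starting at the base meridian, group the annuli into *sectors* of $b^2$ consecutive annuli, the last possibly smaller. Each sector is itself an annulus. The sum $T$ of the numbers of terminals of the sectors satisfies
$$T=O(b^2\cdot n/b^7)=O(n/b^5).$$

## 5. Walks in annuli

All parameter values in this section are at least $\lambda_{\min}$. A simple cycle in an annulus has displacement $m$. So it has $w_\lambda\le0$, strictly if $\lambda>\lambda_{\min}$.

An annulus $X$ lifts to a strip $\tilde X$. We order the points on each boundary line by $y$. A walk between terminals is *forward* if it goes from the side with smaller $\tau$ to the other side, *backward* if it goes the opposite way, and *returning* if its ends are on the same side. Rows give forward walks.

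A walk is *$\lambda$-optimal* if it maximizes $w_\lambda$ among the walks in $X$ with the same ends. Its subwalks are then $\lambda$-optimal, and its lifts are maximum-weight paths in $\tilde X$.

A *reference walk* at $\lambda$ maximizes $w_\lambda$ among all forward walks. Let $\rho_X(\lambda)$ be the rise of a chosen reference walk. Everything below holds for arbitrary choices. Adding the optimality inequalities at two parameter values shows that $\rho_X$ is nonincreasing.

**Lemma 9.**

*(a) A returning passage has $|Y|\le q$. Two disjoint forward passages have $|Y-Y'|\le4q$. Disjoint forward and backward passages have $|Y+Y'|\le4q$.*

*(b) Let $P$ be a $\lambda$-optimal forward or backward walk. Any two terminals joined by a walk in the same direction are joined by a $\lambda$-optimal walk $Q'$ with $|Y(Q')-Y(P)|\le4q$.*

*(c) Let $Q$ be a $\mu$-optimal forward walk. If $\mu<\lambda$, then $Y(Q)\ge\rho_X(\lambda)-4q$. If $\mu>\lambda$, then $Y(Q)\le\rho_X(\lambda)+4q$.*

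*Proof.* The rise differs from the true change in $y$ by less than $1$.

(a) The lifts of a passage are pairwise disjoint. So the ends of a lifted returning passage cannot interlace with their translates by $m$, which gives the first bound. For the others, each lift of one passage lies between two consecutive lifts of the other.

(b) Start with any $\lambda$-optimal $Q'$ between the given terminals, and suppose $Y(Q')>Y(P)+4q$. Lift $P$ to $u\to u'$ and $Q'$ to $v\to v'$, with $v\le u<v+m$. Then $v'>u'+m$.

An exchange gives paths $v\to u'$ and $u\to v'$. Translate the first by $m$ and exchange again. This gives paths $u\to u'+m$ and $v+m\to v'$.

Their projections have the same ends as $P$ and $Q'$, and the same total $w_\lambda$. Hence both are optimal. Their rises are $Y(P)+q$ and $Y(Q')-q$, so we can lower the rise of $Q'$ by $q$. If instead $Y(Q')<Y(P)-4q$, reversing the roles raises it by $q$. Repeat, always using the original $P$.

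(c) Apply (b) to the reference walk at $\lambda$ and the ends of $Q$. Adding $w_\mu(Q)\ge w_\mu(Q')$ and $w_\lambda(Q')\ge w_\lambda(Q)$ gives $(\lambda-\mu)(Y(Q)-Y(Q'))\ge0$. ∎

We shall use the following observation twice.

> **(C)** Let $C$ be critical at $\lambda$. In any annulus, its passages are pairwise disjoint and $\lambda$-optimal, and the forward passages outnumber the backward ones by $L(C)\ge1$.

Optimality holds because improving a passage would create a positive closed walk at the feasible pair $(F(\lambda),\lambda)$.

Define $\rho(\lambda)=\sum_X\rho_X(\lambda)$, summing over the sectors.

**Lemma 10.** *If $\rho(\lambda)>8qT$, then $\lambda^*\ge\lambda$. If $\rho(\lambda)<-8qT$, then $\lambda^*\le\lambda$.*

*Proof.* Suppose $\rho(\lambda)>8qT$ and $\lambda^*<\lambda$. Let $C$ be critical at $\lambda^*$. In a sector $X$ with $k$ terminals, $C$ has at most $k$ passages. Let $Q$ be a forward one. By (C) and Lemma 9(a),(c), their total rise is at least
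$$L(C)Y(Q)-4qk\ \ge\ L(C)\bigl(\rho_X(\lambda)-8qk\bigr).$$
Summing over the sectors gives $Y(C)>0$.

Thus every affine function attaining $F(\lambda^*)$ has negative slope. So $F$ decreases just to the right of $\lambda^*$, contradicting Lemma 3.

In the other case, $\lambda^*>\lambda\ge\lambda_{\min}$ would similarly force $Y(C)<0$ for all critical cycles. Then $F$ would take smaller values just to the left of $\lambda^*$. ∎

**Lemma 11.** *Let $X$ be the union of consecutive annuli $Z_1,\dots,Z_s$, and let $\alpha+2\le\beta$. Then*
$$\sum_{j=1}^s\bigl(\rho_{Z_j}(\alpha+1)-\rho_{Z_j}(\beta-1)\bigr)\le\rho_X(\alpha)-\rho_X(\beta)+O(qs).$$

*Proof.* The reference walk of $X$ at $\beta$ is simple, since $\beta>\lambda_{\min}$. Its lifts $P_i=P_0+im$ are therefore disjoint, and each separates the strip. Let $Q$ be a lift of the reference walk at $\alpha$.

For each $P_i$ that meets $Q$, replace the part of $Q$ between their first and last common vertices by the corresponding part of $P_i$. By (D1), these vertices occur in the same order on both paths. Both parts have maximum weight, so $Q$ still projects to an $\alpha$-optimal walk. Since the $P_i$ are disjoint, a later replacement keeps or deletes an earlier common subpath as a whole. In the end, each nonempty $Q\cap P_i$ is a single subpath.

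If both ends of $Q$ are strictly below $P_i$, then $Q$ misses $P_{i+1}$, since it would otherwise meet $P_i$ both before and after. The symmetric statement also holds. So the number $J$ of lifts met by $Q$ satisfies
$$qJ\le\rho_X(\alpha)-\rho_X(\beta)+O(q).$$

For each $j$, choose subpaths $P^j$ of $P_0$ and $Q^j$ of $Q$ that cross $\tilde Z_j$ forward. Let $J_j$ be the number of lifts $P_i$ met by $Q^j$. Counting the translates of $P^j$ whose ends interlace with those of $Q^j$, and then using Lemma 9(c), gives
$$qJ_j\ge Y(Q^j)-Y(P^j)-O(q)\ge\rho_{Z_j}(\alpha+1)-\rho_{Z_j}(\beta-1)-O(q).$$

The $Q^j$ are edge-disjoint subpaths of $Q$, and the sets $Q\cap P_i$ are disjoint subpaths of $Q$. Hence $\sum_jJ_j\le J+s$, and the lemma follows. ∎

## 6. Computing in narrow annuli

Let $\Lambda$ be a polylogarithmic integer exceeding $2q$ times the total weight of any narrow annulus.

**Lemma 12.** *After $O(n)$ preprocessing, the following hold for integers $\lambda$.*

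*(a) If $|\lambda|\le\Lambda$, we can test in $O(n/\log\log n)$ time whether some narrow annulus has a $w_\lambda$-positive cycle. If also $\lambda\ge\lambda_{\min}$, we can compute $\rho(\lambda)$ in the same time.*

*(b) If $\lambda\ge\lambda_{\min}$ and $|\lambda|\le N$, then in $O(n)$ total time we can compute, for every narrow annulus, a potential for $w_\lambda$, a best forward passage, and a best backward passage if there is one. The same passages are returned for all $\lambda\ge\Lambda$, and likewise for all $\lambda\le-\Lambda$.*

*Proof.* Apply Lemma 8 inside every narrow annulus, with parameter
$$b'=\lceil\log\log n\rceil^{9(\kappa+1)}.$$
This gives $O(n/b'^2)$ $b'$-cells, whose emulators we build, and $O(n/b'^5)$ annuli with $O(b'^5)$ edges and $O(b'^2)$ terminals each. Call the latter *tiny*. These finer cuts are used only in this proof.

A tiny annulus, with its labels $w$ and $Y$, is described by $(\log\log n)^{O(1)}$ bits. So there are only $n^{o(1)}$ different descriptions.

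(a) For each description, Bellman–Ford finds either a positive cycle, which settles the test, or a potential and best paths between all terminals. This takes $n^{o(1)}$ time in total. Replace each tiny annulus by $O(b'^4)$ edges representing those paths, and each $b'$-cell by its emulator.

The narrow annuli now have $O(n/b'^{1/9})$ edges in total. Each has polylogarithmic size and weights. So (T3) costs $O((\log\log n)^\kappa)$ per edge, which is $O(n/\log\log n)$ in total.

To compute $\rho_X(\lambda)$ for a sector $X$, run (T3) on its compressed graph from an added source joined to its first side. Suppose this graph has $M_1$ edges from $H_0$ and $M_2$ edges from narrow annuli. The number $M_2$ and all weights are polylogarithmic. The cost is $O(M_2(\log\log n)^\kappa)$ if $M_1\le M_2$, and $O(M_1\log^\kappa n)$ otherwise. These costs sum to $O(n/\log\log n)$.

(b) For $|\lambda|\le\Lambda$, the computation in (a) gives a potential on each compressed narrow annulus. Extend it to the $b'$-cells and tiny annuli as in §4. Then (T4) gives the best passages, and also a forest of best paths from the terminals.

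For $\lambda>\Lambda$, do this computation at $\Lambda$, where no narrow annulus has a positive cycle. Consider two walks, each a simple path followed by at most one more edge. By the choice of $\Lambda$, the comparison of their $w_\lambda$-values is the same for all $\lambda\ge\Lambda$. So the passages remain best, and summing $w_\lambda$ along the forest gives a potential. For $\lambda<-\Lambda$, argue in the same way from $-\Lambda$. ∎

Let $Z$ be a narrow annulus, and let $u,v$ be terminals of $\tilde Z$ joined by a path in $\tilde Z$. The *shortcut* from $u$ to $v$ is an edge carrying the maximum weight of such a path, together with its labels $Y,L$. Shortcuts are taken modulo translation by $m$.

**Lemma 13.** *Let $Z$ be a narrow annulus.*

*(a) There are $O(b^4)$ shortcuts with $x(v)-x(u)\le a$. They can be computed in $O(b^5)$ time.*

*(b) Let $P$ be a given $\lambda$-optimal forward or backward passage, and let $K\ge1$ be a polylogarithmic integer. The following $O(Kb^4)$ shortcuts can be computed in $O(Kb^5)$ time:*

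* *the returning ones with $|Y|\le q$;*
* *those in the direction of $P$ with $|Y-Y(P)|\le Kq$;*
* *those in the opposite direction with $|Y+Y(P)|\le Kq$.*

*Proof.* There are $O(b^4)$ pairs of terminals. Translating the second terminal by $m$ changes the $x$-difference by $a$ and the rise by $q$. This gives both counts. For the computations, treat the sources on each boundary line separately.

(a) Lift the sources into a range $\xi\le x<\xi+a$. By (D1), the relevant paths use only vertices with $\xi\le x<\xi+2a$. This range contains two lifts of each vertex. Apply Lemma 5 to the subgraph of $\tilde Z$ that they induce.

(b) Write $P_i=P_0+im$ for the lifts of $P$, and lift the sources between $P_0$ and $P_1$. All required targets lie in the closed region $U$ between $P_{-K'}$ and $P_{K'}$, for some $K'=K+O(1)$.

The embedded graph of $Z$ is connected once its boundary circles are added. So we can construct $U$ in $O(Kb^5)$ time by cutting along $P$ and gluing $2K'$ copies.

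A path between vertices of $U$ that leaves $U$ must return through the same boundary path, at a later vertex by (D1). That boundary path has maximum weight, so it can replace the excursion without loss. Hence it suffices to apply Lemma 5 to $U$. ∎

For a set $S$ of shortcuts, put $H[S]=H_0\cup S$. We will always have $|S|=O(n/b)$, so Lemma 4 and (T3) run on $H[S]$ in $O(n)$ time.

Every closed walk of $H[S]$ expands to a closed walk of $G$ with the same labels. So every feasible pair is also feasible for $H[S]$.

Conversely, consider a closed walk of $G$ that passes through a terminal. If each of its visits to a narrow annulus has its shortcut in $S$, then $H[S]$ has a closed walk with the same $Y$ and $L$ and at least the same weight.

## 7. The algorithm

### Computing the range of $\lambda$

We first compute $\lambda_0=\max(\lambda_{\min},-N)$.

Let $\lambda_1$ be the least integer $\lambda\ge-N$ at which no narrow annulus has a positive cycle. A simple cycle there has $w_\lambda=q(w-\lambda)$, with $0\le w<\Lambda$. If the test at $-1$ finds no positive cycle, there are no cycles and $\lambda_1=-N$. Otherwise use binary search in $[0,\Lambda]$. By Lemma 12(a), these $O(\log\log n)$ tests cost $O(n)$.

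Let $S$ consist of the shortcuts of Lemma 13(a), for all narrow annuli. Use Lemma 4 to minimize $\lambda\in[\lambda_1,N]$ over $H[S]$. We claim that the result is $\lambda_0$.

It is at most $\lambda_0$ by Lemma 3, and it is at least $-N$. If $\lambda_{\min}$ is finite, take a closed walk of displacement $m$ and weight $\lambda_{\min}$. If it avoids all terminals, it lies in a narrow annulus, so $\lambda_1\ge\lambda_{\min}$. Otherwise, each of its visits to a narrow annulus advances by at most $a$ in $x$. It is then represented in $H[S]$, and forces $\lambda\ge\lambda_{\min}$. This proves the claim.

### Solving for one value of $\lambda$

**Lemma 14.** *For an integer $\lambda\in[\lambda_0,N]$, we can compute $F(\lambda)$ in $O(n)$ time. Given also an integer $c=n^{O(1)}$, we can find a potential for $w_{c,\lambda}$ on $G$, or report that there is none, in $O(n)$ time.*

*Proof.* Apply Lemma 12(b). In each narrow annulus, apply Lemma 13(b) with $K=4$ to the best forward passage, and also to the best backward passage if there is one. Let $S$ be the resulting set of shortcuts.

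By Lemma 9(a),(b), $S$ represents a $\lambda$-optimal walk for every pair of terminals joined within a narrow annulus. No cycle inside an annulus is positive. So, for this $\lambda$ and every $c$, $H[S]$ has a positive cycle exactly when $G$ does.

Lemma 4 now gives $F(\lambda)$. For a given $c$, (T3) gives a positive cycle or a potential on $H[S]$. Such a potential satisfies the inequality along every passage of every cell and narrow annulus. Extend it as in §4, using the potentials from Lemma 12(b). ∎

This proves Theorem 1(b). Compute $\lambda$ from $c$ and $\ell$, and choose $N\ge|\lambda|$. Reject if $\lambda<\lambda_0$. Otherwise apply Lemma 14 and recover the model from (1).

### Searching a calm interval

Call an interval $[\alpha,\beta]\subseteq[\lambda_0,N]$ with integer ends *calm* if
$$\sum_{Z\text{ narrow}}\bigl(\rho_Z(\alpha)-\rho_Z(\beta)\bigr)\le\Gamma qn/b^5.$$
Here $\Gamma$ is a sufficiently large constant, and the reference walks are the passages from Lemma 12(b).

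**Lemma 15.** *Given a calm interval, we can list in $O(n)$ time at most three of its integers so that, if $\lambda^*$ lies in the interval, it is listed.*

*Proof.* List $\alpha$ and $\beta$, and assume $\beta-\alpha\ge2$. In each narrow annulus $Z$, apply Lemma 13(b) to the reference passage at $\beta$, with
$$K_Z=8+\left\lceil\frac{\rho_Z(\alpha)-\rho_Z(\beta)}q\right\rceil.$$
Each $K_Z$ is polylogarithmic, and $\sum_ZK_Z=O(n/b^5)$. So this takes $O(n)$ time and gives a set $S$ of $O(n/b)$ shortcuts.

Let $\lambda\in(\alpha,\beta)$ be real, and let $C$ be critical at $\lambda$. By (C) and Lemma 9(c), each forward passage of $C$ in $Z$ has rise in
$$[\rho_Z(\beta)-4q,\ \rho_Z(\alpha)+4q].$$
There is at least one such passage. By Lemma 9(a), each backward passage has the opposite rise up to $4q$, and each returning passage has $|Y|\le q$. So $S$ contains the shortcuts of all these passages. It follows that every pair $(c,\lambda)$ feasible for $H[S]$, with $\alpha<\lambda<\beta$, satisfies $c\ge F(\lambda)$.

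Minimize $(c,\ell)$ lexicographically over $H[S]$ with $\lambda\in[\alpha+1,\beta-1]$. List the resulting $\lambda$ if it is an integer.

Suppose $\lambda^*$ lies in this range. Then $(c^*,\lambda^*)$ is among the pairs considered, and every pair considered has $c\ge F(\lambda)\ge c^*$. If $c=c^*$, then $c=F(\lambda)$, so the pair is feasible for $G$ and has $\ell\ge\ell^*$. Hence the optimization returns $\lambda^*$. ∎

### Proof of Theorem 1(a)

We construct $O(1)$ integers in $[\lambda_0,N]$, one of which is $\lambda^*$.

The parts of $[\lambda_0,N]$ with $\lambda\le-\Lambda$ and with $\lambda\ge\Lambda$ are empty or calm, because the reference passages are constant on each. Apply Lemma 15 to them.

It remains to treat the integers of $[\lambda_0,N]\cap[-\Lambda,\Lambda]$. Since $\rho$ is nonincreasing, they form three consecutive, possibly empty, runs on which
$$\rho>8qT,\qquad|\rho|\le8qT,\qquad\rho<-8qT.$$
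Binary search finds these runs with $O(\log\log n)$ evaluations of $\rho$. By Lemma 12(a), this takes $O(n)$ time.

By Lemma 10, only the last integer of the first run and the first integer of the third run can be $\lambda^*$. List these, together with the ends $\alpha,\beta$ of the middle run.

If $\beta-\alpha\ge2$, sum Lemma 11 over the sectors. The terms belonging to wide annuli are nonnegative, so
$$\sum_{Z\text{ narrow}}\bigl(\rho_Z(\alpha+1)-\rho_Z(\beta-1)\bigr)\le16qT+O(qn/b^5)=O(qn/b^5).$$
Thus $[\alpha+1,\beta-1]$ is calm. Apply Lemma 15 to it.

The list now contains $\lambda^*$. For each listed $\lambda$, compute $c=F(\lambda)$ by Lemma 14, and the corresponding $\ell$. All these pairs are feasible, so the lexicographically least $(c,\ell)$ is $(c^*,\ell^*)$. One more use of Lemma 14 gives a potential, and (1) gives a minimal model with integer extremes.

The algorithm has a constant number of phases, each taking $O(n)$ time and space. ∎

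### Semiorders

An integer representation of a semiorder $\prec$ consists of nonnegative integers $\ell$ and $x_i$ such that $x_j\ge x_i+\ell+1$ when $i\prec j$, and $|x_i-x_j|\le\ell$ when $i,j$ are incomparable. Pirlot [11] proved that one representation is least in all coordinates simultaneously. This is the representation that Mitas [10] sought to compute.

**Corollary 16.** *Given a proper interval model of a semiorder, with sorted extremes, its least representation can be computed in $O(n)$ time.*

*Proof.* The least representation is nondecreasing in the order of the intervals. Indeed, indistinguishable elements get equal values by symmetry, and the order of the others is forced.

Close the line into a circle. Give weight $1$ to the cross edges from an ending point to a beginning point, and weight $0$ to all other edges. Then (1) describes the nondecreasing representations, up to translation, with $c\ge x_{n-1}-x_0+\ell+1$.

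Our proofs use only that the weights are bounded nonnegative integers, with the corresponding lower bounds in Lemma 2. Pirlot's theorem replaces (T2). We therefore obtain the least $\ell$ and a feasible solution in $O(n)$ time.

For this $\ell$, the least $x_i$ are the longest-path distances from the first interval in the constraint graph of the intervals. This graph is planar, since it embeds in the cylinder obtained from $\tilde G$ by identifying $v_{i,j}$ with $v_{i,j+1}$. The feasible solution is a potential for it, so (T4) gives the distances in linear time. ∎

## References

1. A. Abboud, P. Gawrychowski, S. Mozes, O. Weimann. Near-optimal compression for the planar graph metric. SODA 2018; arXiv:1703.04814.
2. V. Arlazarov, E. Dinic, M. Kronrod, I. Faradžev. On economical construction of the transitive closure of a directed graph. *Soviet Math. Dokl.* 11 (1970).
3. J. Fakcharoenphol, S. Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. *J. Comput. Syst. Sci.* 72 (2006).
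4. M. Pirlot, P. Vincke. *Semiorders*. Kluwer, 1997. (Background on synthetic graphs.)
5. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
6. B. Haeupler, Y. Jiang, T. Saranurak. Deterministic negative-weight shortest paths in nearly linear time via path covers. arXiv:2511.08551.
7. M. Henzinger, P. Klein, S. Rao, S. Subramanian. Faster shortest-path algorithms for planar graphs. *J. Comput. Syst. Sci.* 55 (1997).
8. J. Li. Deterministic padded decompositions and negative-weight shortest paths. arXiv:2511.07859.
9. M. C. Lin, J. L. Szwarcfiter. Unit circular-arc graph representations and feasible circulations. *SIAM J. Discrete Math.* 22 (2008), 409–423.
10. J. Mitas. Minimal representation of semiorders with intervals of same length. *LNCS* 831 (1994), 162–175.
11. M. Pirlot. Minimal representation of a semiorder. *Theory and Decision* 28 (1990), 109–141.
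12. J. P. Schmidt. All highest scoring paths in weighted grid graphs and their application to finding all approximate repeats in strings. *SIAM J. Comput.* 27 (1998).
13. F. J. Soulignac. Bounded, minimal, and short representations of unit interval and unit circular-arc graphs. Chapter I: theory. *J. Graph Algorithms Appl.* 21 (2017), 455–489.
14. F. J. Soulignac. Bounded, minimal, and short representations of unit interval and unit circular-arc graphs. Chapter II: algorithms. *J. Graph Algorithms Appl.* 21 (2017), 491–525.
15. F. J. Soulignac, P. Terlisky. Minimal and minimum unit circular-arc models. arXiv:1609.01266.
16. F. J. Soulignac, P. Terlisky. Loop unrolling of UCA models: distance labeling. *Discrete Math. Theor. Comput. Sci.* 28:3 (2026); arXiv:2202.10527.
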